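\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\newcommand{\DMulC}{\textsc{Dir-MulC}\xspace}
\newcommand{\UMulC}{\textsc{Undir-MulC}\xspace}
\newcommand{\DMulCH}{\textsc{Dir-MulC}-$H$\xspace}
\newcommand{\TriCast}{\textsc{Tri-Cast}\xspace}
\newcommand{\LinCut}{\textsc{Lin-Cut}\xspace}
\newcommand{\BasicLP}{\textsc{Basic-LP}\xspace}
\newcommand{\NAE}{\mathrm{NAE}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title{The Approximation Threshold of Directed Multicut\\ for Every Demand Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an edge-weighted supply graph $G$ and a demand graph $H$, the Multicut problem asks for a cheapest set of edges of $G$ whose removal disconnects every pair in $H$. Chekuri and Madan proved, assuming the Unique Games Conjecture (UGC), that for a fixed directed bipartite $H$ it is hard to beat the worst-case flow-cut gap $\alpha_H$. For a general directed $H$ on $k$ vertices they obtained hardness $\alpha_H/(2\lceil\log k\rceil)$, and they conjectured that the truth is $\alpha_H$.

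We determine the threshold for every fixed directed $H$. We define a number $\gamma_H$, give a $(\gamma_H+\eps)$-approximation, and prove hardness $\gamma_H-\eps$ under UGC. We show that $\alpha_H/8\le\gamma_H\le\alpha_H$, so the logarithmic loss can be replaced by a constant. Some loss is necessary: the conjecture fails for a demand graph on five vertices.

We also answer their questions on Triangle-Cast. In directed graphs the flow-cut gap is $\Theta(\log\log k)$, and so is the best approximation ratio under UGC. The previous bounds were a constant and $O(\log k)$. In undirected graphs the flow-cut gap is unbounded, and their $2$-approximation is optimal under UGC.
\end{abstract}

\section{Introduction}

An instance of Multicut consists of a \emph{supply} graph $G=(V,E)$ with edge weights $w_e\ge0$ and a loopless \emph{demand} graph $H=(V_H,F)$ on a set $V_H\subseteq V$ of terminals. A \emph{multicut} is a set of edges that meets every path from $a$ to $b$, for every $(a,b)\in F$. We seek one of minimum weight. The problem is called \DMulC when the graphs are directed and \UMulC when they are undirected. We write \DMulCH when the directed graph $H$ is fixed and only $G$ and the placement of the terminals vary.

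The standard relaxation chooses lengths $x_e\ge0$ so as to minimize $w(x)=\sum_e w_ex_e$, subject to $d(a,b)\ge1$ for all $(a,b)\in F$, where $d$ is the shortest path distance under $x$. Its integrality gap is the \emph{flow-cut gap}, and $\alpha_H$ denotes the supremum of this gap over instances with demand graph $H$. With $k$ terminals the gap is $O(\log k)$ in undirected graphs \cite{GVY}. In directed graphs it can be polynomial in $|V|$ \cite{CK}; see \cite{BS} for recent upper bounds. Saks, Samorodnitsky and Zosin \cite{SSZ} showed that $\alpha_H=t$ when $H$ consists of $t$ disjoint directed edges. On the other hand, $\alpha_H\le2$ when $H$ is complete \cite{NZ}.

\medskip\noindent{\bf Dependence on the demand graph:}
Chekuri and Madan \cite{CM} studied how the structure of $H$ affects approximability. Assuming UGC, they proved that \DMulCH is hard to approximate within $\alpha_H-\eps$ when $H$ is \emph{bipartite}, meaning that all its edges go from one side of a bipartition to the other. Lee \cite{Lee} independently proved hardness $t-\eps$ for $t$ demand pairs. For general $H$ on $k$ vertices the bound in \cite{CM} is $\alpha_H/(2\lceil\log k\rceil)-\eps$. Both theorems of \cite{CM} are partial results towards the following.

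\begin{conjecture}[\cite{CM}]\label{conj}
If $P\ne NP$, then \DMulCH has no polynomial-time $(\alpha_H-\eps)$-approximation, whatever the fixed graph $H$ and the constant $\eps>0$.
\end{conjecture}

Their motivating example was Triangle-Cast (\TriCast), which has terminals $s_1,\dots,s_k,t_1,\dots,t_k$ and demands $(s_i,t_j)$ for $i\le j$. It arose in network coding with delay constraints, where an $O(\log k)$ bound on the directed flow-cut gap was proved \cite{CKKV}. In directed graphs it is equivalent to \LinCut \cite{EJTT}, which has terminals $r_1,r_2,\dots$ and demands $(r_i,r_j)$ for $i<j$. B\'erczi, Chandrasekaran, Kir\'aly and Madan \cite{BCKM} gave a $\sqrt2$-approximation for \LinCut with three terminals and showed that it is tight under UGC. To our knowledge, neither an $o(\log k)$ upper bound nor a super-constant lower bound was known for large $k$.

In undirected graphs, \cite{CM} gives a $2$-approximation whenever $H$ excludes an induced matching of a fixed size. This covers \TriCast, whose demand graph has no induced matching with two edges. Two questions were left open there.

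\begin{question}[\cite{CM}]\label{q1}
How well can \TriCast be approximated, in directed and in undirected graphs? Is its flow-cut gap bounded in either setting?
\end{question}

\begin{question}[\cite{CM}]\label{q2}
Does \DMulCH have a $t$-approximation whenever $H$ has no induced matching with $t$ edges?
\end{question}

\subsection{Our Results}

We begin with fixed directed demand graphs. After a multicut is removed, reachability among the terminals is a preorder, that is, a reflexive and transitive relation. Call a preorder $P$ on $V_H$ \emph{admissible} if $P\cap F=\emptyset$. Let $H_P$ be the demand graph on $V_H$ whose edges are all the ordered pairs outside $P$. Define
\[
\gamma_H=\max\{\alpha_{H_P} : P \text{ is an inclusion-maximal admissible preorder}\}.
\]
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Fix a directed demand graph $H$ with at least one edge, and fix $\eps>0$.
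\begin{enumerate}
\item[(a)] \DMulCH has a polynomial-time $(\gamma_H+\eps)$-approximation.
\item[(b)] Assuming UGC, it is NP-hard to approximate \DMulCH within $\gamma_H-\eps$.
\item[(c)] $\alpha_H/8\le\gamma_H\le\alpha_H$. If $H$ is bipartite or is the complement of a preorder, then $\gamma_H=\alpha_H$.
\end{enumerate}
\end{theorem}

A proof of UGC was recently announced \cite{UGT}. We keep the assumption explicit and do not rely on that announcement.

We do not know the best constant that can replace $8$ in part (c). The next theorem shows that hardness can be strictly smaller than the flow-cut gap. Hence Conjecture~\ref{conj} is false, unless $P=NP$, in which case it is vacuous.

\begin{theorem}\label{thm:counter}
Let $H$ have vertices $1,\dots,5$ and edges $(i,j)$ for $j\ge i+2$. Then $\alpha_H\ge3/2$, but \DMulCH has a polynomial-time $\sqrt2$-approximation.
\end{theorem}

We turn to the two questions. Here $k$ may be part of the input.

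\begin{theorem}\label{thm:tricast}
The flow-cut gap of directed \TriCast and of \LinCut is $\Theta(\log\log k)$. Both problems have a randomized polynomial-time $O(\log\log k)$-approximation.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:tricast} together give a negative answer to Question~\ref{q2}, already for $t=2$.

\begin{corollary}
There is an absolute constant $c>0$ such that, assuming UGC, directed \TriCast is NP-hard to approximate within $c\log\log k$ for every sufficiently large fixed $k$.
\end{corollary}

For bipartite demand graphs and any fixed $t\ge3$, the worst-case ratio is $\Theta(\log k)$.

\begin{theorem}\label{thm:matching}
If a directed bipartite graph $H$ on $k$ vertices has no induced matching with $t$ edges, then $\alpha_H\le t\ln(k+1)$, and a randomized polynomial-time rounding attains this bound. For $t=3$ there are such graphs with $\alpha_H=\Omega(\log k)$.
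\end{theorem}

Our last result shows that the ratio of the undirected algorithm of \cite{CM} cannot be improved, even for \TriCast.

\begin{theorem}\label{thm:undir}
Assuming UGC, undirected \TriCast with $k$ part of the input is NP-hard to approximate within $2-\eps$, for every fixed $\eps>0$. Its flow-cut gap is unbounded as $k\to\infty$.
\end{theorem}

\noindent{\bf Techniques:}
As in \cite{CM}, we label each vertex by the terminals that reach it, and we obtain hardness from a theorem of Ene, Vondr\'ak and Wu \cite{EVW}, which extends \cite{MNRS}. Guessing a preorder is the directed analogue of guessing a partition of the terminals, which \cite{CM} does in undirected graphs. The matching algorithm needs its own argument, since the generic rounding claimed in the conference version of \cite{EVW} was withdrawn. The factor $8$ comes from an exchange argument in the style of the sampling lemma of G\"artner and Welzl \cite{GW}.

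The upper bounds in Theorems~\ref{thm:tricast} and~\ref{thm:matching} use exponentially distributed thresholds, familiar from low-diameter decompositions \cite{Bartal} and from the sparse vector technique \cite{DNRRV}. For the $\log\log k$ lower bound we pass to a subset of labels on which the rounding behaves like an online algorithm. Cohen et al.\ \cite{CLNSS} used this plan, through Ramsey's theorem, for private threshold queries. We replace Ramsey's theorem by monotonicity, which is much cheaper, and we need a different online lower bound. Theorem~\ref{thm:undir} uses a Ramsey argument of the kind found in \cite{Kalton,ALMM}.

\medskip\noindent{\bf Conventions:}
We write $[m]=\{1,\dots,m\}$ and compare vectors coordinatewise. An \emph{infinite} edge has length zero and a weight so large that it is never cut. In a directed graph we simulate an undirected edge $uv$ by a new edge of the same weight, with infinite edges from $u$ and $v$ to its tail, and from its head to $u$ and $v$.

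Directed \TriCast with $k$ pairs and \LinCut with $k+1$ terminals have the same gap and the same approximability. Given an instance of the former, add new terminals $r_i$ and infinite edges $(r_i,s_i)$ and $(t_i,r_{i+1})$. A path from $r_i$ to $r_j$ with $i<j$ visits two consecutive new terminals $r_a,r_b$ with $a<b$, and between them it runs from $s_a$ to $t_{b-1}$. For the other direction, add new terminals $s_i,t_i$ and infinite edges $(s_i,r_i)$ and $(r_{i+1},t_i)$.

We use the following standard fact (see \cite{CV}) in both directed and undirected graphs.

\begin{lemma}\label{lem:minimax}
If $x$ is feasible for $(G,H)$, then there is a random multicut that contains each edge $e$ with probability at most $\alpha_Hx_e$.
\end{lemma}
\begin{proof}
Otherwise a hyperplane with non-negative normal $w$ separates $\alpha_Hx$ from the upward closure of the convex hull of the multicuts. With weights $w$, every multicut costs more than $\alpha_Hw(x)$, which is impossible.
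\end{proof}

\noindent{\bf Organization:}
Section~\ref{sec:threshold} proves Theorems~\ref{thm:main} and~\ref{thm:counter}, using a rounding lemma whose proof is in Appendix~\ref{app:round}. Section~\ref{sec:tricast} proves Theorem~\ref{thm:tricast}, and Section~\ref{sec:undir} proves Theorem~\ref{thm:undir}. Theorem~\ref{thm:matching} is proved in Appendix~\ref{app:matching}.

\section{The approximation threshold of \DMulCH}\label{sec:threshold}

We first attach a vector of distances to each vertex. These vectors drive both the hardness proof and the algorithm. We then compare $\gamma_H$ with $\alpha_H$.

\subsection{Preorders and distance vectors}

Let $P$ be a preorder on $V_H$, and put $D_b=\{a:(a,b)\in P\}$. Then $b\in D_b$, and $(a,b)\in P$ if and only if $D_a\subseteq D_b$. Let $G^P$ be obtained from $G$ by adding an infinite edge $(a,b)$ for each $(a,b)\in P$ with $a\ne b$.

\begin{lemma}\label{lem:pre}
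(i) A feasible $x$ for $(G,H_P)$, extended by zeros, is feasible for $(G^P,H_P)$.
(ii) If $P$ is a maximal admissible preorder, then after removing any finite-weight multicut of $(G^P,H)$, the reachability relation on the terminals is exactly $P$.
\end{lemma}
\begin{proof}
For (i), take a path in $G^P$ from $a$ to $b$ with $(a,b)\notin P$, and break it at the terminals it visits. By transitivity some piece joins a pair outside $P$. This piece is not an added edge and has no terminal in its interior. So it lies in $G$ and has length at least $1$. For (ii), the reachability relation is an admissible preorder containing $P$.
\end{proof}

Given a feasible $x$ for $(G,H_P)$, let $d$ be the distance in $G^P$, and define $p(v)\in[0,1]^{V_H}$ by $p_a(v)=\min\{1,d(a,v)\}$. For every edge $e=(u,v)$ and all terminals $a,b$ we have
\begin{equation}\label{eq:p}
p(v)\le p(u)+x_e\one,\qquad\qquad
p_a(b)=\begin{cases}0&a\in D_b,\\1&a\notin D_b.\end{cases}
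\end{equation}

A \emph{$P$-labeling} is a map $\ell:V\to2^{V_H}$ with $\ell(b)=D_b$ for each terminal $b$. It \emph{cuts} the edge $(u,v)$ if $\ell(u)\not\subseteq\ell(v)$. Labels can only grow along uncut edges, so the cut edges form a multicut for $H_P$. If $P$ is admissible, they also form a multicut for $H$.

\subsection{Min-CSP and hardness}

A Min-CSP is specified by a finite label set and a finite family of cost functions with values in $[0,1]\cup\{\infty\}$. An instance applies these functions, with non-negative weights, to tuples of variables. Its \BasicLP chooses a distribution on labels for each variable, and for each constraint a joint distribution with these marginals, so as to minimize the total expected cost. The function $\NAE(\sigma,\sigma')$ is $1$ if $\sigma\ne\sigma'$ and $0$ otherwise. We use the following theorem in the form quoted in \cite{CM}.

\begin{theorem}[Ene, Vondr\'ak and Wu \cite{EVW}]\label{thm:evw}
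Suppose that a Min-CSP includes $\NAE$ and has an instance with \BasicLP value $c$ and optimum $s$. Assuming UGC, for every $\eta>0$ there is $\lambda>0$ such that it is NP-hard to tell instances with optimum at least $(s-\eta)\lambda$ from instances with optimum at most $(c+\eta)\lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix a maximal admissible $P$ with $\alpha_{H_P}=\gamma_H$. Consider the Min-CSP with label set $2^{V_H}$ and these cost functions:
\begin{itemize}
\item $\NAE$;
\item $C(\sigma,\sigma')$, which is $0$ if $\sigma\subseteq\sigma'$ and $1$ otherwise;
\item for each terminal $b$, the function $\psi_b(\sigma)$, which is $0$ if $\sigma=D_b$ and $\infty$ otherwise.
\end{itemize}

\noindent{\bf From a flow-cut gap to a \BasicLP gap:}
Let $(G,H_P)$ be an instance and let $x\le\one$ be an optimal fractional solution. Make each vertex a variable. Apply $C$ with weight $w_e$ to each edge $e$, and $\psi_b$ to each terminal $b$. An assignment of finite cost is a $P$-labeling, so it costs at least as much as a minimum multicut.

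For $\theta\in[0,1)$ put $\ell_\theta(v)=\{a:p_a(v)\le\theta\}$. Give $v$ the distribution of $\ell_\theta(v)$ for uniform $\theta$. By \eqref{eq:p}, a terminal $b$ always receives $D_b$. For an edge $e=(u,v)$ use the joint distribution of $\ell_\theta(u)$ and $\ell_{(\theta+x_e)\bmod1}(v)$. It has the right marginals. By \eqref{eq:p} it pays nothing when $\theta+x_e<1$. So the \BasicLP value is at most $w(x)$. Theorem~\ref{thm:evw} now shows that the Min-CSP is hard to approximate within $\gamma_H-\eps$.

\smallskip\noindent{\bf Reduction from the Min-CSP to \DMulCH:}
Create a vertex for each variable and a new vertex for each terminal. Turn each constraint $C$ into a directed edge and each constraint $\NAE$ into an undirected edge, keeping the weights. For each constraint $\psi_b(v)$, join $b$ and $v$ by infinite edges in both directions. Finally add the infinite edges of $P$.

An assignment of finite cost, extended by $\ell(b)=D_b$, gives a multicut for $H$ of the same cost, namely the edges of the violated constraints. Conversely, remove a finite-weight multicut and label each variable by the set of terminals that reach it. By Lemma~\ref{lem:pre}(ii), the terminals that reach $b$ are exactly those in $D_b$, so all constraints $\psi_b$ hold. Every binary constraint whose edge survives has cost zero. Thus the reduction preserves approximation ratios.
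\end{proof}

\subsection{A matching algorithm}

\begin{lemma}\label{lem:round}
Fix a preorder $P$ and $\eps>0$. Given a feasible $x$ for $(G,H_P)$, one can find in polynomial time a multicut for $H_P$ of weight at most $(\alpha_{H_P}+\eps)w(x)$.
\end{lemma}

The proof is in Appendix~\ref{app:round}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For each maximal admissible $P$, solve the LP for $(G,H_P)$ and apply Lemma~\ref{lem:round}. Each output is a multicut for $H$, and we return the cheapest. The reachability relation left by an optimal multicut is contained in some maximal admissible $P$. That multicut is feasible for $H_P$, so the LP value for this $P$ is at most the optimum.
\end{proof}

\subsection{Comparison with the flow-cut gap}

For a partition $(A,B)$ of $V_H$, let $H_{A,B}$ be the demand graph with edge set $F\cap(A\times B)$. Let $\beta$ be the largest flow-cut gap of such a graph, where a graph without edges has gap $0$.

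\begin{lemma}\label{lem:sandwich}
$\beta\le\gamma_H\le\alpha_H$.
\end{lemma}
\begin{proof}
The pairs in $(A\times B)\setminus F$, together with the pairs $(a,a)$, form an admissible preorder. Extend it to a maximal one, $P$. Then $H_P$ and $H$ agree on $A\times B$. Given an instance with demand graph $H_{A,B}$, move each terminal $a\in A$ to a new vertex with an infinite edge to its old position. Move each $b\in B$ to a new vertex with an infinite edge from its old position. All paths between distinct terminals now go from $A$ to $B$, so $H_P$ and $H_{A,B}$ impose the same constraints. Hence $\alpha_{H_{A,B}}\le\alpha_{H_P}\le\gamma_H$.

For the second inequality let $P$ be maximal admissible. By Lemma~\ref{lem:pre}, passing from $(G,H_P)$ to $(G^P,H)$ does not increase the LP value and does not decrease the optimum.
\end{proof}

\begin{lemma}\label{lem:eight}
$\alpha_H\le8\beta$.
\end{lemma}
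\begin{proof}
Let $x$ be feasible for $(G,H)$ and let $d$ be its distance in $G$. Choose the partition $(A,B)$ uniformly at random. We will separate all demands whose sink is in $B$ at expected cost at most $4\beta w(x)$. By symmetry the same can be done for sinks in $A$, and the lemma follows.

For $u\in V$ let $S_u=\{a\in V_H:d(a,u)\le1/2\}$. Call $a\in S_u$ \emph{critical at $u$} if there is $b\in B$ such that $(a,b)\in F$ and no $a'\in(S_u\cap A)\setminus\{a\}$ has $(a',b)\in F$.

The critical terminals in $A$, each with one witness $b$, form an induced matching of $H_{A,B}$. A matching with $t$ edges has flow-cut gap $t$ \cite{SSZ}. So does, at least, any demand graph that contains it as an induced subgraph, since the other terminals can be left isolated. Hence at most $\beta$ terminals of $A$ are critical at $u$. Since $H$ has no loops, whether $a$ is critical at $u$ does not depend on the side that contains $a$. Therefore
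\begin{equation}\label{eq:crit}
\mathbb E\,|\{a\in B:a\text{ is critical at }u\}|
=\mathbb E\,|\{a\in A:a\text{ is critical at }u\}|\le\beta.
\end{equation}

We remove two sets of edges. First, choose $\theta\in[0,1/2)$ uniformly. Put $e=(u,v)$ in $E_1$ if some $a\in B$ is critical at $u$ and satisfies $d(a,u)\le\theta<d(a,v)$. For a given $a$, the last condition has probability at most $2x_e$. By \eqref{eq:crit}, the expected weight of $E_1$ is at most $2\beta w(x)$.

Second, for each $a\in A$ add a new vertex $\hat a$ with infinite edges to all $u$ such that $a\in S_u$. Use these vertices as the sources of $H_{A,B}$. If $a\in S_u$ and $(a,b)\in F$, then $d(u,b)\ge1/2$. So $2x$ is feasible for the new instance, which therefore has a multicut $E_2\subseteq E$ of weight at most $2\beta w(x)$.

Now take a demand $(a,b)$ with $b\in B$ and a path from $a$ to $b$. The path has an edge $(u,v)$ with $d(a,u)\le\theta<d(a,v)$, and then $a\in S_u$. If some $a'\in S_u\cap A$ has $(a',b)\in F$, then $E_2$ meets the subpath from $u$ to $b$. Otherwise $a$ lies in $B$ and is critical at $u$, so $(u,v)\in E_1$.
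\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The inequalities follow from Lemmas~\ref{lem:sandwich} and~\ref{lem:eight}. If $H$ is bipartite, then $H=H_{A,B}$ for some partition, so $\beta\ge\alpha_H$. If $H=H_P$ for a preorder $P$, then $P$ is the only maximal admissible preorder.
\end{proof}

\subsection{A counterexample to Conjecture~\ref{conj}}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The gap instance encodes vertex cover in $K_4$. Take four disjoint edges $e_i=(u_i,v_i)$, $i\in[4]$, of weight $1$. Add infinite edges from the terminals $i$ and $i+1$ to $u_i$, from $v_i$ to the terminals $i$ and $i+1$, and from $v_i$ to $u_j$ whenever $i<j$.

A path between distinct terminals uses some $e_i$. If it uses only one, then its ends are $i$ and $i+1$, which do not form a demand. So length $1/2$ on each $e_i$ is feasible, at cost $2$. If two edges $e_i,e_j$ with $i<j$ survive, then $i$ reaches $j+1$, which violates a demand. So every multicut has weight at least $3$, and $\alpha_H\ge3/2$.

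For the algorithm, note that $(2,4)$ is a demand. Every multicut therefore separates $2$ from $3$ or separates $3$ from $4$. It suffices to approximate the two problems with demand sets $F\cup\{(2,3)\}$ and $F\cup\{(3,4)\}$, and return the cheaper solution. Each of these sets has the form $(S_1\times(T_1\cup T_2))\cup(S_2\times T_2)$, where $(S_1,S_2,T_1,T_2)$ is respectively
\[
(\{1,2\},\{3\},\{3,4\},\{5\})\qquad\text{and}\qquad(\{1\},\{2,3\},\{3\},\{4,5\}).
\]
Add new terminals $s_i$ with infinite edges to $S_i$, and $t_i$ with infinite edges from $T_i$. The result is \TriCast with two pairs, or equivalently \LinCut with three terminals. This problem has a $\sqrt2$-approximation \cite{BCKM}. (That result is stated for node weights, which capture edge weights by subdivision.)
\end{proof}

\section{Approximating \TriCast in directed graphs}\label{sec:tricast}

In this section we prove Theorem~\ref{thm:tricast}. We work with \LinCut on the terminals $r_1,\dots,r_k$.

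\subsection{An $O(\log\log k)$ rounding}

Let $x$ be feasible. For $1\le i<k$ define
\[
\rho_i(v)=\min\Bigl\{1,\ \min_{j\le i}d(r_j,v)\Bigr\}.
\]
Put $\rho_0=1$, and $\rho_i=0$ for $i\ge k$. Then $\rho_i(v)$ is non-increasing in $i$, and $\rho_i(v)\le\rho_i(u)+x_e$ for each edge $e=(u,v)$. Also $\rho_i(r_j)$ is $1$ for $i<j$ and $0$ for $i\ge j$.

Let $h=\lceil\log_2(k+1)\rceil$ and $\lambda=2\ln(h+1)$. The algorithm runs a binary search that may stop early, in the complete binary search tree on $[2^h-1]$.
\begin{enumerate}
\item For each internal node $m$, independently choose $\theta_m\in(0,1/2]$ with density $\lambda\exp(\lambda\theta)/h$.
\item Each vertex $v$ starts at the root. At an internal node $m$ it moves left if $\rho_{m-1}(v)<\theta_m$, moves right if $1-\rho_m(v)<\theta_m$, and stops otherwise. It always stops at a leaf. Let $\ell(v)$ be the node where it stops.
\item Remove every edge $(u,v)$ with $\ell(u)<\ell(v)$.
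\end{enumerate}
The two moves exclude each other, because $\rho_m\le\rho_{m-1}$ and $\theta_m\le1/2$. We have $\ell(r_j)=j$, so the output is a multicut.

\begin{lemma}\label{lem:upper}
Each edge $e=(u,v)$ is removed with probability at most $12\lambda x_e$.
\end{lemma}
\begin{proof}
We may assume $x_e\le1/\lambda$. Let $y_m=\min\{\rho_{m-1}(u),1-\rho_m(u)\}$. If $u$ visits an internal node $m$, it stops there exactly when $\theta_m\le y_m$. Denote the probability of the event $\theta_m\le y_m$ by $\phi_m$. Then $\phi_m+1/h=\exp(\lambda\min\{y_m,1/2\})/h$. So on $[y_m-x_e,y_m+x_e]$ the density of $\theta_m$ is at most $3\lambda(\phi_m+1/h)$.

Suppose that $e$ is removed, and let $m$ be the last node visited by both $u$ and $v$. There are two cases.
\begin{itemize}
\item $u$ moves left and $v$ does not. Then $y_m=\rho_{m-1}(u)<\theta_m\le\rho_{m-1}(v)\le y_m+x_e$.
\item $u$ stops and $v$ moves right. Then $y_m\ge\theta_m>1-\rho_m(v)\ge y_m-x_e$.
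\end{itemize}
In both cases $|\theta_m-y_m|\le x_e$. Whether $u$ visits $m$ is independent of $\theta_m$. Summing over the internal nodes gives
\[
\Pr[e\text{ is removed}]\le6\lambda x_e\sum_m\Pr[u\text{ visits }m]\,(\phi_m+1/h).
\]
The sum is at most $2$, since $u$ stops only once and visits at most $h$ nodes.
\end{proof}

\subsection{An $\Omega(\log\log k)$ flow-cut gap}

Fix $n\ge2$, and put $T=5^{n+1}$ and $K=2T^{n+1}+1$. We show that the flow-cut gap $\alpha$ of \LinCut is at least $n/4$ whenever $k\ge K^T$.

Let $\Lambda_m$ be the set of non-decreasing $n$-tuples over $[m]$. A \emph{shift} of $q=(q_1,\dots,q_n)$ is a tuple $(q_2,\dots,q_n,y)$ with $y\ge q_n$. The supply graph has vertex set $\Lambda_k$ and terminals $r_i=(i,\dots,i)$. There is an edge of length $0$ from $q'$ to $q$ whenever $q\le q'$, and an edge of length $1/n$ from $q$ to each of its shifts. If a path starts at $r_i$ and uses $j<n$ shift edges, then the first $n-j$ coordinates of its endpoint are at most $i$. So the lengths are feasible.

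Remove the random multicut of Lemma~\ref{lem:minimax}, which contains no edge of length $0$. Let $X(q)$ be the least $i$ such that $r_i$ reaches $q$. Then $X$ is non-decreasing and $X(r_i)=i$, so $q_1\le X(q)\le q_n$. A shift $q'$ of $q$ satisfies $q'\ge q$, and $X(q')\le X(q)$ if the shift edge survives. Hence
\begin{equation}\label{eq:shift}
\Pr[X(q)\ne X(q')]\le\alpha/n\qquad\text{for every shift $q'$ of $q$.}
\end{equation}

Call $\tau:\Lambda_T\to[T]$ a \emph{stopping rule} if it is non-decreasing, satisfies $q_1\le\tau(q)\le q_n$, and has the following property: for each $t$, whether $\tau(q)\le t$ depends only on the subsequence of entries of $q$ that are at most $t$. We first find a stopping rule inside $X$. We then show that no stopping rule is stable under shifts.

\begin{lemma}\label{lem:online}
There are fixed numbers $c_1<\dots<c_T$ in $[k]$ such that, with probability at least $1/2$, the function $\tau(q)=\min\{t:X(c_{q_1},\dots,c_{q_n})\le c_t\}$ is a stopping rule.
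\end{lemma}
\begin{proof}
We construct nested integer intervals $J_t$ of size $K^{T-t}$, starting from $J_0=[K^T]$. At step $t\in[T]$ set $c_t=\min J_{t-1}$. Let $\Sigma_t$ be the set of non-decreasing sequences over $\{c_1,\dots,c_t\}$ of length less than $n$, including the empty one. Then $|\Sigma_t|\le T^n$. For $y\in J_{t-1}$ let
\[
Z(y)=|\{\sigma\in\Sigma_t:X(\sigma,y,\dots,y)\le c_t\}|.
\]
This random function is non-increasing and has integer values in $[0,T^n]$.

Split $J_{t-1}$ into $K$ equal intervals and discard the first. On one of the others, $\mathbb EZ$ drops by at most $T^n/(K-1)=1/(2T)$ from the first point to the last. Let $J_t$ be that interval. With probability at least $1-1/(2T)$, the values of $Z$ at the two ends of $J_t$ agree. When they do, monotonicity implies that for each $\sigma\in\Sigma_t$ the statement $X(\sigma,\sigma')\le c_t$ has the same truth value for all non-decreasing completions $\sigma'$ with entries in $J_t$.

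With probability at least $1/2$ this happens for every $t$. Since $c_{t+1},\dots,c_T\in J_t$, it gives the last property of a stopping rule. The other properties are inherited from $X$.
\end{proof}

\begin{lemma}\label{lem:stop}
There is a random $q\in\Lambda_T$ such that, with $q'=(q_2,\dots,q_n,T)$, every stopping rule $\tau$ satisfies $\Pr[\tau(q)\ne\tau(q')]\ge1/2$.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_{n+1}\ge1$ be independent geometric random variables, where $g_i$ has success probability $\pi_i=5^{i-n-1}$. For $i\le n$ and every integer $s\ge0$, with $0^0=1$,
\begin{equation}\label{eq:geo}
\Pr[g_i\le s<g_i+g_{i+1}]
=\pi_i\,\frac{(1-\pi_i)^s-(1-\pi_{i+1})^s}{\pi_{i+1}-\pi_i}
\le\frac14\Pr[g_i>s].
\end{equation}
Put $z_0=0$, $z_i=g_1+\dots+g_i$, and $q_i=\min\{z_i,T\}$. Since $\mathbb Ez_{n+1}<T/4$, we have $\Pr[z_{n+1}>T]\le1/4$.

For $0\le i<n$ let $\tau_i=\tau(q_1,\dots,q_i,T,\dots,T)$, and define the events
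\[
U_i=\{z_i\le\tau_i<z_{i+1}\},\qquad W_i=\{z_{i+1}\le\tau_i<z_{i+2}\}.
\]
The $U_i$ are disjoint, because $\tau_i$ is non-increasing in $i$ and $z_i$ is increasing. Condition on $g_1,\dots,g_i$, which fixes $s=\tau_i-z_i$. If $s<0$, neither $U_i$ nor $W_i$ occurs. Otherwise we apply \eqref{eq:geo} to $g_{i+1}$ and $g_{i+2}$. This gives $\Pr[W_i]\le\Pr[U_i]/4$, so $\Pr[\bigcup_iW_i]\le1/4$.

It remains to show that some $W_i$ occurs whenever $z_{n+1}\le T$ and $\tau(q)=\tau(q')$. Let $t$ be this common value, and choose $j\in[n]$ with $z_j\le t<z_{j+1}$. The tuple $q''=(q_2,\dots,q_j,T,\dots,T)$ has the same entries at most $t$ as $q'$ does, so $\tau(q'')\le t$. Moreover
\[
q\le(q_1,\dots,q_{j-1},T,\dots,T)\le q''.
\]
By monotonicity $\tau_{j-1}=t$, so $W_{j-1}$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tricast}]
The upper bound is Lemma~\ref{lem:upper}, since $\lambda=O(\log\log k)$. For the lower bound, draw $q$ as in Lemma~\ref{lem:stop}, independently of $X$. By Lemmas~\ref{lem:online} and~\ref{lem:stop}, with probability at least $1/4$ the function $X$ takes different values on $(c_{q_1},\dots,c_{q_n})$ and on its shift $(c_{q_2},\dots,c_{q_n},c_T)$. By \eqref{eq:shift}, $\alpha\ge n/4$. Finally, $\log\log K^T=O(n)$.
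\end{proof}

\section{Hardness of \TriCast in undirected graphs}\label{sec:undir}

We prove Theorem~\ref{thm:undir} through the following \emph{interval labeling} problem. Each vertex $v$ of a weighted undirected graph must receive a label from a given integer interval $[l_v,u_v]\subseteq[N]$. We pay for the edges whose ends receive different labels. For fixed $N$ this is a Min-CSP with $\NAE$ and unary constraints; several interval constraints on one variable amount to their intersection.

Interval labeling reduces to undirected \TriCast. Pairwise intersecting intervals have a common point. So the task is to disconnect $v$ from $v'$ whenever $u_v<l_{v'}$. Attach to each $v$, by infinite edges, a pendant source with key $u_v$ and a pendant sink with key $l_v$. Sort these new vertices by key, putting sinks first in case of ties. The vertex in position $i$ becomes $s_i$ or $t_i$ according to its type, and the other terminal of index $i$ is a new isolated vertex. The source of $v$ precedes the sink of $v'$ exactly when $u_v<l_{v'}$, as required.

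In both of our gap instances the vertices are the $n$-element subsets $q$ of $[N]$, and the interval of $q$ is $[\min q,\max q]$. The next lemma says that on a suitable subfamily, the label of $q$ must lie near an element of $q$.

\begin{lemma}\label{lem:ramsey}
Let $m>n$ and $\eta>0$, and let $N$ be sufficiently large. For every random labeling $X$ with $X(q)\in[\min q,\max q]$, there are disjoint intervals $I_1<\dots<I_m$ and points $y_j\in I_j$ such that, for every $n$-element set $J\subseteq[m]$,
\[
\Pr\Bigl[X(y_J)\notin\bigcup_{j\in J}I_j\Bigr]\le\eta,\qquad\text{where }y_J=\{y_j:j\in J\}.
\]
\end{lemma}
\begin{proof}
Color each $(n+1)$-element set $Z\subseteq[N]$ by the list of integers $\lfloor(m/\eta)\Pr[X(Z\setminus\{z\})\le z]\rfloor$, for $z\in Z$ in increasing order. The number of colors is bounded independently of $N$. Ramsey's theorem gives points $z_0<y_1<z_1<\dots<y_m<z_m$ all of whose $(n+1)$-element subsets have the same color. Put $I_j=(z_{j-1},z_j]$.

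If $j\notin J$, then $z_{j-1}$ has the same position in $y_J\cup\{z_{j-1}\}$ as $z_j$ has in $y_J\cup\{z_j\}$. Hence $\Pr[X(y_J)\in I_j]\le\eta/m$. The intervals $I_j$ cover all possible values of $X(y_J)$, so summing over $j\notin J$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
{\bf Hardness:} Join two sets if they share $n-1$ elements. Giving each $q$ the uniform distribution on its elements yields a \BasicLP solution that pays $1/n$ per edge. Suppose that for every choice of edge weights, some labeling costs at most $C$ times as much as this solution. As in Lemma~\ref{lem:minimax}, there is then a random labeling that cuts each edge with probability at most $C/n$.

Apply Lemma~\ref{lem:ramsey} with $m=n+1$. The $n+1$ sets $y_J$ form a clique, which plays the role of the gap instance of Kleinberg and Tardos \cite{KT}. No point belongs to all the sets $\bigcup_{j\in J}I_j$. So with probability at least $1-(n+1)\eta$ the labels on the clique are not all equal, and then at least $n$ of its edges are cut. Therefore
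\[
\binom{n+1}2\frac Cn\ge n\bigl(1-(n+1)\eta\bigr),
\qquad\text{that is,}\qquad
C\ge\frac{2n}{n+1}\bigl(1-(n+1)\eta\bigr).
\]
Take $n$ large and then $\eta$ small. For some fixed $N$ and some weights, the \BasicLP gap exceeds $2-\eps/2$. Theorem~\ref{thm:evw} and the reduction above give the hardness.

\smallskip\noindent{\bf Flow-cut gap:}
Now join two disjoint sets by an edge of length $1/n$ if their elements alternate; this is a version of Kalton's interlacing graph \cite{Kalton}. For each $y$, the quantity $|q\cap[y]|$ changes by at most one along an edge. So sets with disjoint intervals are at distance at least $1$, and the lengths are feasible for the corresponding \TriCast instance. Let $H$ be its demand graph.

Lemma~\ref{lem:minimax} gives a random labeling that cuts each edge with probability at most $\alpha_H/n$. Apply Lemma~\ref{lem:ramsey} with $m=2n$ and $\eta=1/4$. The sets $\{y_1,y_3,\dots,y_{2n-1}\}$ and $\{y_2,y_4,\dots,y_{2n}\}$ are adjacent, and their labels differ with probability at least $1/2$. Hence $\alpha_H\ge n/2$.
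\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

Identify $V_H$ with $[k]$ and write $\alpha=\alpha_{H_P}$. We take a good random labeling of a fixed grid and apply it to the vectors $p(v)$. The flow-cut gap bounds the probability that the label changes along a diagonal step of the grid. A short edge of $G$, however, may cross the grid one coordinate at a time. We show that on a coarser grid, the $k$ coordinate steps together cost little more than the diagonal bound.

Fix an integer $R\ge2$, and put $Q=R^3$, $N=Q(R-1)$ and $\delta=\alpha/N$. By \eqref{eq:p}, the vector $p(b)$ of a terminal lies in $\{0,1\}^k$ and depends only on $P$.

\medskip\noindent{\bf Labeling a fixed grid:}
On $\{0,\dots,N\}^k$ put an edge of length $0$ from $z$ to each $z'\le z$, and an edge of length $1/N$ from $z$ to $\min\{z+\one,N\one\}$. Join each terminal $b$ to the point $Np(b)$ by edges of length $0$ in both directions. These lengths are feasible for $H_P$: if $(a,b)\notin P$, then coordinate $a$ must rise from $0$ to $N$ along any path from $a$ to $b$.

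Remove the random multicut of Lemma~\ref{lem:minimax}, and let $X(z)$ be the set of terminals that reach $z$. Then $X$ is non-increasing. Feasibility gives $X(Np(b))\subseteq D_b$, and equality holds because $a\in D_b$ implies $p(b)\le p(a)$. Extend $X$ to $\mathbb Z^k$ by clamping each coordinate to $[0,N]$. We then have $\Pr[X(z)\ne X(z+\one)]\le\delta$ for all $z$.

Let $\xi$ be uniform in $\{0,\dots,Q-1\}^k$ and independent of $X$, and set $Y(z)=X(z-\xi)$. The function $Y$ is non-increasing, and
\begin{equation}\label{eq:Y}
Y(QR\,p(b))=D_b,\qquad\qquad\Pr[Y(z)\ne Y(z+\one)]\le\delta.
\end{equation}

\noindent{\bf From diagonal steps to coordinate steps:}
Let $\ee_i$ be the $i$th unit vector, and let $\one_i=\ee_1+\dots+\ee_i$, with $\one_0=0$. Define
\[
f_i(y)=\Pr[Y(y)=Y(y+\one_{i-1})\ne Y(y+\one_i)].
\]
By monotonicity these $k$ events are disjoint, and each implies $Y(y)\ne Y(y+\one)$. Also, $f_i$ is the average over a box of side $Q$ of a function with values in $[0,\delta]$. Hence
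\begin{equation}\label{eq:f}
\sum_if_i(y)\le\delta,\qquad\qquad|f_i(y)-f_i(y')|\le\delta\,\|y-y'\|_1/Q.
\end{equation}
We claim that
\begin{equation}\label{eq:axis}
\Pr[Y(z)\ne Y(z+R\ee_i)]\le\delta+\sum_{r=0}^{R-1}f_i(z+r\ee_i-\one_{i-1}).
\end{equation}
Outside an event of probability at most $\delta$, we have $Y(z-\one)=Y(z)$. Suppose that this holds and that $Y(z)\ne Y(z+R\ee_i)$. Let $r\ge0$ be least with $Y(z+(r+1)\ee_i)\ne Y(z)$, and put $y=z+r\ee_i-\one_{i-1}$. Then $z-\one\le y\le z+r\ee_i$, so $Y(y)=Y(z)=Y(z+r\ee_i)$. Thus the event defining $f_i(y)$ occurs, which proves \eqref{eq:axis}.

\medskip\noindent{\bf The rounding:}
Choose $\theta\in[0,1)$ uniformly and independently, and set
\[
\ell(v)=Y\bigl(R\lfloor Qp(v)+\theta\one\rfloor\bigr).
\]
By \eqref{eq:Y} this is a $P$-labeling, so the edges it cuts form a multicut for $H_P$.

Fix an edge $e=(u,v)$ and let $z(s)=R\lfloor Qp(u)+s\one\rfloor$ for real $s$. By \eqref{eq:p}, $\ell(v)\supseteq Y(z(\theta+Qx_e))$. So $e$ is cut only if the function $s\mapsto Y(z(s))$ changes value in $(\theta,\theta+Qx_e]$.

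Over an interval $(s,s+1]$, each coordinate of $z(\cdot)$ increases once, by $R$. If simultaneous increases are performed one at a time, we get one step $R\ee_i$ for each $i$. Apply \eqref{eq:axis} to these $k$ steps. All $kR$ points at which some $f_i$ is evaluated lie within $\ell_1$-distance $kR$ of $z(s)$. By \eqref{eq:f}, the expected number of changes in $(s,s+1]$ is at most
\[
\Delta=\delta\,(k+R+k^2R^2/Q).
\]
The number of changes in $(\theta,\theta+Qx_e]$, integrated over $\theta\in[0,1]$, equals the number of changes in $(s,s+1]$, integrated over $s\in[0,Qx_e]$. Indeed, a change at $c$ contributes the length of $[c-1,c]\cap[0,Qx_e]$ to each integral. Therefore
\[
\Pr[e\text{ is cut}]\le Qx_e\Delta=\alpha\,\frac{R+k+k^2/R}{R-1}\,x_e .
\]
For a large enough constant $R$ this is at most $(\alpha+\eps)x_e$.

The number of possible pairs $(X,\xi)$ depends only on $k$ and $R$, and at most $k|V|+1$ values of $\theta$ need to be considered. We try all of them and return the cheapest multicut. \qed

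\section{Proof of Theorem~\ref{thm:matching}}\label{app:matching}

\noindent{\bf Upper bound:}
Let $x$ be feasible and put $\lambda=\ln(k+1)$. Each source $a$ independently chooses a radius $\theta_a\in(0,1)$ with $\Pr[\theta_a\ge r]=(\exp(\lambda(1-r))-1)/k$ for $r\in[0,1]$. Its density $g$ satisfies
\[
g(r)\le\lambda\bigl(\Pr[\theta_a\ge r]+1/k\bigr)\qquad\text{for all }r\ge0.
\]
Say that $a$ is \emph{$s$-active at $u$} if $d(a,u)+s\le\theta_a$. Let $L_s(u)$ be the set of out-neighbors in $H$ of the sources that are $s$-active at $u$. Remove the edge $(u,v)$ if $L_0(u)\not\subseteq L_0(v)$. For a demand $(a,b)$ we have $b\in L_0(a)$ and $b\notin L_0(b)$, so this is a multicut.

Fix $e=(u,v)$. Let $C_a(s)$ be the event that some out-neighbor of $a$ is not an out-neighbor of any other source that is $s$-active at $u$. For fixed $s$ this event is independent of $\theta_a$. The $s$-active sources $a$ for which $C_a(s)$ holds, with one such out-neighbor each, form an induced matching. So there are at most $t-1$ of them.

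Since $L_{x_e}(u)\subseteq L_0(v)$, the edge $e$ is removed only if there is some $b\in L_0(u)\setminus L_{x_e}(u)$. Almost surely a unique in-neighbor $a$ of $b$ maximizes $s=\theta_a-d(a,u)$. For this $a$ we have $s\in[0,x_e)$, and $C_a(s)$ holds. Therefore
\[
\Pr[e\text{ is removed}]\le\int_0^{x_e}\sum_a g(d(a,u)+s)\Pr[C_a(s)]\,ds
\le\lambda\bigl((t-1)+1\bigr)x_e=t\ln(k+1)\,x_e .
\]

\noindent{\bf Lower bound:}
By \cite{ES}, for every $L$ there is a $4$-regular graph $\Gamma$ of girth at least $6L$ on $m=2^{O(L)}$ vertices. Give its undirected edges weight $1$. For each vertex $a$ add terminals $s_a,t_a$ and infinite edges $(s_a,a)$ and $(a,t_a)$. Let $(s_a,t_b)$ be a demand when $a$ and $b$ are at distance at least $L$ in $\Gamma$.

Length $1/L$ on each edge of $\Gamma$ is feasible and costs $2m/L$. Every cycle of $\Gamma$ contains two vertices at distance $L$ in $\Gamma$. So a multicut leaves a forest, and has weight at least $m$. The gap is at least $L/2=\Omega(\log k)$, where $k=2m$.

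Suppose that the demands $(s_{a_i},t_{b_i})$, $i\in[3]$, form an induced matching. For each $i\ne j$ take a shortest path from $a_i$ to $b_j$. The union of these six paths is connected and has fewer than $6L$ edges, so it is a tree. Its metric $\mu$ satisfies $\mu(a_i,b_j)<L$ for $i\ne j$, and $\mu(a_i,b_i)\ge L$. Renumber so that $b_1,b_2$ is a farthest pair among the $b_i$ under $\mu$. The four-point condition for tree metrics gives
\begin{align*}
\mu(a_3,b_3)+\mu(b_1,b_2)
&\le\max\{\mu(a_3,b_1)+\mu(b_2,b_3),\ \mu(a_3,b_2)+\mu(b_1,b_3)\}\\
&<L+\mu(b_1,b_2),
\end{align*}
a contradiction. So the demand graph has no induced matching with three edges. \qed

\end{document}
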